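\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ntn}[thm]{Notation}

\theoremstyle{remark}
\newtheorem{disc}[thm]{Discussion}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cO{\mathcal O}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fc{{\mathfrak{c}}}
\def\fm{{\mathfrak{m}}}
\def\fn{{\mathfrak{n}}}
\def\fp{{\mathfrak{p}}}
\def\lra{\longrightarrow}

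\begin{document}

\title[Pure subrings of normal $F$-pure rings]{Graded annihilators and pure subrings of normal Gorenstein $F$-pure rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pure subring of an $F$-pure ring is $F$-pure, and it is natural to ask whether every normal $F$-pure ring arises in this way from a normal Gorenstein one. We show that the answer is negative. In every prime characteristic $p$ and every dimension at least three, there is a complete normal quasi-Gorenstein $F$-pure local domain that is not a pure subring of any Noetherian normal $F$-pure ring satisfying Serre's condition $(S_3)$.

The obstruction is exact for cones over abelian varieties. Let $X$ be an ordinary abelian variety over an algebraically closed field $k$, where $p$ is odd or $k$ is algebraic over $\F_p$. The section ring of an ample line bundle on $X$ is a direct summand of a finitely generated normal Gorenstein $F$-pure $k$-algebra if and only if the $p$-torsion points of $X$ are generated by those lying on elliptic curves in $X$. The necessity of this condition rests on a bound for a special annihilator submodule over the Frobenius skew polynomial ring.
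\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{\sc Introduction}
\label{intro}

This paper is concerned with how far general $F$-pure rings are from Gorenstein ones.

Unless the context shows otherwise, rings are commutative, Noetherian and of prime characteristic $p$. For such a ring $R$, the Frobenius endomorphism is written $f$. The Frobenius skew polynomial ring $R[x,f]=\bigoplus_{n\geq 0}Rx^n$ is the ring generated over $R$ by an element $x$ with $xr=r^px$ for all $r\in R$. A homomorphism $R\lra S$ is {\em pure\/} if $M\lra S\otimes_RM$ is injective for every $R$-module $M$, and $R$ is {\em $F$-pure\/} if $f$ is pure.

In \cite{ga}, R. Y. Sharp used the graded annihilators of submodules of the top local cohomology module to find the test ideal of an $F$-pure Gorenstein local ring. In \cite{gatcti} he removed the Gorenstein hypothesis, by working with an $x$-torsion-free $R[x,f]$-module structure on the injective envelope of the residue field, and in \cite{Sharp10} he treated all $F$-pure local rings. Examples are produced in \cite{gatcti} by passing to suitable homomorphic images of quasi-Gorenstein rings.

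There is a second way to leave the Gorenstein case, and it goes back to the origin of $F$-purity in the work of M. Hochster and J. L. Roberts \cite{HR74}: one passes to a pure subring. This can destroy the Cohen--Macaulay property. For instance, the Segre product of the cones over two ordinary elliptic curves is not Cohen--Macaulay, although it is a direct summand of their tensor product, which is normal, Gorenstein and $F$-pure. Moreover, K.-i. Watanabe \cite{Watan94} showed that a strongly $F$-regular local ring with finitely generated anticanonical algebra is a direct summand of a Gorenstein strongly $F$-regular ring. One is led to ask whether every normal $F$-pure ring is a pure subring of a normal Gorenstein $F$-pure ring. If it were, then any property that descends along pure homomorphisms would need to be proved only in the Gorenstein case.

We show that there is no such reduction, even if `Gorenstein' is weakened to $(S_3)$. Let $X$ be an ordinary abelian variety over an algebraically closed field $k$, let $L$ be an ample line bundle on $X$, and let $R=\bigoplus_{n\geq0}H^0(X,L^n)$. This ring is normal, quasi-Gorenstein and $F$-pure. The main result, Theorem \ref{main}, compares the following statements.
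\begin{enumerate}
\item[(i)] $R$ is a direct summand of a normal Gorenstein $F$-pure domain that is finitely generated over $k$.
\item[(ii)] $R$ is a pure subring of an excellent normal $F$-pure ring satisfying $(S_3)$.
\item[(iii)] The group $X[p](k)$ is generated by the subgroups $E[p](k)$, where $E$ runs over the elliptic curves in $X$.
\end{enumerate}
Each implies the next, and all three are equivalent if $p$ is odd or $k$ is algebraic over $\F_p$. When $X$ is not isogenous to a product of elliptic curves, (ii) fails even with the word `excellent' removed (Theorem \ref{noexc}). The implication (ii)$\Rightarrow$(iii) is a case of Theorem \ref{obstr}, which applies to an arbitrary ring $R$.

The closest earlier result known to me is B. Bhatt's theorem \cite{Bhatt14} that certain cones, including cones over abelian surfaces, have no module-finite Cohen--Macaulay extension. Here the extension ring can have any dimension, and then the Cohen--Macaulay property by itself is no restriction: by T. Kawasaki's theorem \cite{Kawas02}, a complete local domain has a Cohen--Macaulay Rees algebra, and it is a retract of that algebra. The idea of pulling back a cohomology class from a birational model along a pure homomorphism comes from J.-F. Boutot's theorem \cite{Bouto87} and S. Kov\'acs's proof of it \cite{Kovac00}. For algebraically closed residue fields, the fact about surfaces that we need (Proposition \ref{surface}) can be read off from the classification of V. B. Mehta and V. Srinivas \cite{MS91}. We need it for arbitrary residue fields, and we derive it from a statement about graded annihilators.

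There is an important limitation. The larger ring is assumed to be normal throughout, and Example \ref{nonnormal} shows that the results about $(S_3)$ are false without this assumption. I have not been able to decide whether every $F$-pure ring is a pure subring of a Gorenstein $F$-pure ring that is allowed to be non-normal.

\section{\sc A special annihilator submodule of the top local cohomology module}

We follow the terminology of \cite[\S 1]{ga} and \cite[\S 1]{gatcti}.

\begin{ntn}\label{ntn}
A left $R[x,f]$-module $H$ is {\em $x$-torsion-free\/} if multiplication by $x$ on $H$ is injective. For an ideal $\fb$ of $R$, the set
\[
\ann_H(\fb R[x,f])=\{h\in H:\fb x^nh=0\text{ for all }n\geq0\}
\]
is a {\em special annihilator submodule\/} of $H$.

Frobenius makes the local cohomology modules $H^i_{\fa}(R)$, and the modules $H^i(Y,\cO_Y)$ for an $R$-scheme $Y$, into left $R[x,f]$-modules. If $U$ is the complement of $V(\fa)$ in $\Spec R$, then we identify $H^1(U,\cO_U)$ with $H^2_{\fa}(R)$. A {\em normal ring\/} is a finite product of normal domains.
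\end{ntn}

Here are the standard facts about purity that will be used.

\begin{lem}[{\cite[\S 6]{HR74}, \cite[Lemma 1.2]{Fedde83}}]\label{standard}
Let $\fa$ be an ideal of $R$.
\begin{enumerate}
\item[(i)] If $R\lra S$ is pure, then every $H^i_{\fa}(R)\lra H^i_{\fa S}(S)$ is injective. In particular, if $R$ is $F$-pure, then $H^i_{\fa}(R)$ is $x$-torsion-free.
\item[(ii)] If $R$ is $F$-pure, then it is reduced, and its localizations and the completions of its local rings are $F$-pure.
\item[(iii)] If $R$ is complete, local and $F$-pure, then it has a Frobenius splitting, that is, an additive map $\phi:R\lra R$ with $\phi(1)=1$ and $\phi(a^pb)=a\phi(b)$ for all $a,b\in R$.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Lemma 1.9]{ga}}]\label{radical}
The annihilator in $R$ of an $x$-torsion-free left $R[x,f]$-module is a radical ideal.
\end{lem}

The next lemma is well known for varieties \cite[Exercise 1.2.E(4)]{BK}, and the usual argument applies.

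\begin{lem}\label{normalization}
The normalization $\overline T$ of a complete $F$-pure local ring $T$ is $F$-pure.
\end{lem}

\begin{proof}
Extend a Frobenius splitting $\phi$ of $T$ to the total ring of fractions. Since $\overline T$ is module-finite over $T$, the conductor $\fc$ contains a non-zerodivisor. Let $c\in\fc$ and $y\in\overline T$. Then $y\phi(c)=\phi(y^pc)\in T$, and so $\phi(\fc)\subseteq\fc$. Consequently $c\phi(y)=\phi(c^py)\in\fc$. Thus $\phi(y)\fc\subseteq\fc$, so that $\phi(y)\in\overline T$. Hence $\phi$ gives a Frobenius splitting of $\overline T$.
\end{proof}

\begin{prop}\label{special}
Let $(T,\fn)$ be a complete normal $F$-pure local domain of dimension $d\geq2$, and set $H:=H^d_{\fn}(T)$. Then $\ann_H(\fn T[x,f])$ has length at most one. It is zero unless $T$ is quasi-Gorenstein.
\end{prop}

\begin{proof}
Let $\omega$ be the canonical module of $T$, a reflexive module of rank one. Then $I:=H^d_{\fn}(\omega)$ is the injective envelope of $T/\fn$. If $\omega\cong T$, then $H\cong I$ has a simple socle, and the claim follows. We therefore assume that $\omega\not\cong T$, and we let $\eta\in\ann_H(\fn T[x,f])$.

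Each $s\in\omega$ defines a homomorphism $T\lra\omega$, and hence a homomorphism $H\lra I$; we write $s\eta$ for the image of $\eta$. By local duality, this identifies $H$ with $\Hom_T(\omega,I)$. It is thus enough to show that $s\eta=0$ for every non-zero $s\in\omega$. Let $D$ be the effective Weil divisor of zeros of $s$. There is an isomorphism $\omega\cong T(D)$ that takes $s$ to $1$, and $D\neq0$ because $\omega\not\cong T$.

Let $q=p^e$. The natural map $Tx^e\otimes_TT(D)\lra T(qD)$ is an isomorphism in codimension one, and so it induces an isomorphism
\[
Tx^e\otimes_TI\cong H^d_{\fn}(Tx^e\otimes_TT(D))\cong H^d_{\fn}(T(qD)).
\]
This takes $x^e\otimes s\eta$ to the image of $x^e\eta$ under the natural map $H\lra H^d_{\fn}(T(qD))$. By local duality, the latter is the restriction map
\[
\Hom_T(\omega,I)\lra\Hom_T(\omega(-qD),I).
\]
The submodules $\omega(-qD)$ of $\omega$ decrease with $q$ and have zero intersection. As $T$ is complete, Chevalley's Lemma gives $\omega(-qD)\subseteq\fn\omega$ for large $q$. But $\fn x^e\eta=0$, and so the homomorphism $x^e\eta:\omega\lra I$ vanishes on $\fn\omega$. Therefore $x^e\otimes s\eta=0$ in $Tx^e\otimes_TI$ for large $e$. Since $T$ is $F$-pure, $s\eta=0$.
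\end{proof}

\begin{prop}\label{surface}
Let $(T,\fn)$ be a two-dimensional complete normal $F$-pure local domain with residue field $\kappa$. Let $\Gamma\lra\Spec T$ be a proper birational morphism from a normal integral scheme, and let $C$ be its reduced closed fibre. Then the restriction map $H^1(\Gamma,\cO_\Gamma)\lra H^1(C,\cO_C)$ is bijective, and
\[
\dim_\kappa H^1(C,\cO_C)\leq1.
\]
\end{prop}

\begin{proof}
The morphism is an isomorphism over the punctured spectrum of $T$, and so $N:=H^1(\Gamma,\cO_\Gamma)$ has finite length. Restriction to the punctured spectrum is an $T[x,f]$-homomorphism $N\lra H:=H^2_{\fn}(T)$. It is injective, by J. Lipman's vanishing theorem $H^1_C(\Gamma,\cO_\Gamma)=0$ for normal modifications of a two-dimensional normal local ring \cite[\S 2]{Lipma78}. Thus $N$ is $x$-torsion-free, and Lemma \ref{radical} shows that $\fn N=0$. Hence $N\subseteq\ann_H(\fn T[x,f])$, and $N$ has length at most one by Proposition \ref{special}.

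Let $\mathcal J$ be the ideal sheaf of $C$. The fibres of $\Gamma\lra\Spec T$ have dimension at most one, so that $H^2(\Gamma,\mathcal J)=0$ and $N\lra H^1(C,\cO_C)$ is surjective. Suppose that $\eta$ lies in its kernel. Then $\eta$ comes from $H^1(\Gamma,\mathcal J)$, and so $x^e\eta$ comes from $H^1(\Gamma,\mathcal J^{p^e})$ for all $e$. Since $N$ has finite length, the Theorem on Formal Functions shows that $N\lra H^1(\Gamma,\cO_\Gamma/\mathcal J^n)$ is injective for large $n$. Therefore $x^e\eta=0$ for large $e$, and so $\eta=0$.
\end{proof}

\section{\sc Use of curves of genus one to obstruct purity}

In this section we show that, over a normal $F$-pure ring satisfying $(S_3)$, certain classes in first cohomology are detected by the curves of Proposition \ref{surface}.

\begin{defi}\label{genus}
A {\em curve of genus at most one\/} is a proper scheme $C$ of dimension at most one over a field $\kappa$ such that $\dim_\kappa H^1(C,\cO_C)\leq1$.
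\end{defi}

\begin{thm}\label{obstr}
Let $R\lra S$ be a ring homomorphism, where $S$ is excellent, normal and $F$-pure, and satisfies $(S_3)$. Let $Y\lra\Spec R$ be a proper morphism that is an isomorphism over an open set $U$, and let $U_S$ be the inverse image of $U$ in $\Spec S$. Suppose that $\eta\in H^1(Y,\cO_Y)$ has non-zero image in $H^1(U_S,\cO_{U_S})$. Then there exist a curve $C$ of genus at most one over an $R$-field, and an $R$-morphism $\gamma:C\lra Y$, such that $\gamma^*\eta\neq0$.

In particular, this conclusion holds whenever $R\lra S$ is pure and $\eta$ has non-zero restriction to $U$.
\end{thm}

\begin{proof}
The last claim follows from the first and Lemma \ref{standard}(i).

After replacing $S$ by one of its direct factors, we can assume that $S$ is a domain. Note that $U_S$ is not empty. Let $\Gamma\subseteq Y\times_R\Spec S$ be the closure, with its reduced structure, of the graph of $U_S\lra Y$. Then $\Gamma\lra\Spec S$ is proper and birational. Let $V$ be the largest open subset of $\Spec S$ over which it is an isomorphism, and let $\fb$ be an ideal defining the complement of $V$. We have $U_S\subseteq V$, and $\height\fb\geq2$ because $S$ is normal.

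The pull-back of $\eta$ to $\Gamma$ restricts to a class
\[
\eta_V\in H^1(V,\cO_V)=H^2_{\fb}(S),
\]
and this is non-zero because its restriction to $U_S$ is. Let $\fp$ be a minimal prime of $(0:_S\eta_V)$; then $\fp\supseteq\fb$. Since $H^0_{\fb}(S)=H^1_{\fb}(S)=0$, there is an isomorphism
\[
H^2_{\fp S_\fp}(S_\fp)\cong H^0_{\fp S_\fp}\big(H^2_{\fb S_\fp}(S_\fp)\big).
\]
The right-hand side contains the non-zero element $\eta_V/1$. Hence $\depth S_\fp\leq2$, and $(S_3)$ forces $\height\fp=2$. It follows that the inverse image of $V$ in $\Spec S_\fp$ is the punctured spectrum.

Let $(T,\fn)$ be the completion of $S_\fp$. It is $F$-pure, and it is normal because $S$ is excellent. By flatness, the punctured spectrum of $T$ is a schematically dense open subscheme of $\Gamma\times_S\Spec T$. The latter scheme is therefore integral, and its normalization $\Gamma'$ is proper and birational over $\Spec T$. The pull-back of $\eta$ to $\Gamma'$ is non-zero, since on the punctured spectrum it gives the element $\eta_V/1$ of $H^2_{\fn}(T)=H^2_{\fp S_\fp}(S_\fp)$. By Proposition \ref{surface}, the reduced closed fibre $C$ of $\Gamma'$ is a curve of genus at most one, and the pull-back of $\eta$ to $C$ is non-zero.
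\end{proof}

By an {\em elliptic curve in\/} an abelian variety we shall mean an abelian subvariety of dimension one.

\begin{lem}\label{translate}
Let $X$ be an abelian variety over an algebraically closed field $k$. Let $C$ be a curve of genus at most one over an extension field $\kappa$ of $k$, let $\gamma:C\lra X$ be a $k$-morphism, and let $\Omega$ be an algebraic closure of $\kappa$. Then each connected component of $(C_\Omega)_{\rm red}$ is mapped either to a point of $X_\Omega$, or into a translate of $E_\Omega$ for some elliptic curve $E$ in $X$.
\end{lem}

\begin{proof}
Let $C'$ be the normalization of $(C_\Omega)_{\rm red}$. The map $H^1(C_\Omega,\cO)\lra H^1(C',\cO)$ is surjective, and so the genera of the components of $C'$ have sum at most one. Rational curves are contracted in an abelian variety. Thus at most one component of $C'$ is not contracted. Such a component has genus one, and its image is a translate of an elliptic curve in $X_\Omega$. By Chow's theorem (see \cite[\S 3]{Conra06}), every abelian subvariety of $X_\Omega$ is defined over $k$. The claim now follows by connectedness.
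\end{proof}

\section{\sc Section rings of ordinary abelian varieties}

\begin{ntn}\label{cone}
In this section, $k$ is an algebraically closed field of characteristic $p$, and $X$ is an ordinary abelian variety of dimension $g\geq1$ over $k$. We fix an ample line bundle $L$ on $X$ and set
\[
R:=R(X,L)=\bigoplus_{n\geq0}H^0(X,L^n).
\]
The homogeneous maximal ideal of $R$ is denoted by $\fm$, and the $\fm$-adic completion by $\widehat R$. The variety $X$ is Frobenius split \cite[Lemma 1.1]{MS87} and $\omega_X\cong\cO_X$. Hence $R$ and $\widehat R$ are normal quasi-Gorenstein $F$-pure domains of dimension $g+1$, regular away from $\fm$.

Let $Y:=\Spec_X\bigoplus_{n\geq0}L^n$. The morphism $Y\lra\Spec R$ is proper, and it is an isomorphism over $U:=\Spec R\setminus\{\fm\}$. The composition
\[
H^1(X,\cO_X)\lra H^1(Y,\cO_Y)\lra H^1(U,\cO_U)=\bigoplus_{n\in\Z}H^1(X,L^n)
\]
is the inclusion of the component of degree $0$. Thus $H^1(X,\cO_X)$ embeds in $H^2_{\fm}(R)=H^2_{\fm\widehat R}(\widehat R)$.
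\end{ntn}

\begin{disc}\label{tate}
We recall some facts about abelian varieties; see \cite{Mumfo70}.
\begin{enumerate}
\item[(i)] The Tate module $T_pX:=\varprojlim X[p^n](k)$ is a free $\Z_p$-module of rank $g$, and $T_pX/pT_pX=X[p](k)$. If $B$ is an abelian subvariety of $X$, then $B$ and $X/B$ are ordinary, and the sequence
\[
0\lra T_pB\lra T_pX\lra T_p(X/B)\lra0
\]
is exact. In particular, $T_pB$ is saturated in $T_pX$.
\item[(ii)] Since $X$ is ordinary, Artin--Schreier theory gives natural isomorphisms
\[
H^1(X,\cO_X)\cong H^1_{\text{\'et}}(X,\Z/p)\otimes_{\F_p}k\cong\Hom(T_pX,\Z/p)\otimes_{\F_p}k.
\]
Also $H^g(X,\cO_X)\cong\bigwedge^gH^1(X,\cO_X)$. A connected finite \'etale cover of $X$ is an isogeny, once an origin has been chosen on it.
\item[(iii)] Let $\varphi_L:X\lra X^\vee$ be the polarization defined by $L$. Two abelian subvarieties, with inclusion maps $i$ and $j$, are {\em orthogonal\/} if $i^\vee\varphi_Lj=0$. There is a largest abelian subvariety $B^\perp$ orthogonal to a given $B$, and $B\times B^\perp\lra X$ is an isogeny.
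\end{enumerate}
We shall say that $X$ is {\em elliptically generated\/} if $X[p](k)$ is generated by the groups $E[p](k)$, for $E$ an elliptic curve in $X$. By Nakayama's Lemma, this is the same as saying that $T_pX=\sum_ET_pE$.
\end{disc}

\begin{lem}\label{splitoff}
Suppose that $X$ is elliptically generated, and that $p$ is odd or $k$ is algebraic over $\F_p$. Then there is an elliptic curve $E$ in $X$ such that $T_pX=T_pE\oplus T_p(E^\perp)$.
\end{lem}

\begin{proof}
Choose an elliptic curve $E_0$ in $X$. Let $X_0$ be the sum of the elliptic curves in $X$ that are isogenous to $E_0$, and let $X_1$ be the sum of the others. These have no common isogeny factor. They are therefore orthogonal and have finite intersection, and the hypothesis gives $T_pX=T_pX_0\oplus T_pX_1$. An elliptic curve with the required property in $X_0$ has it in $X$ too, and so we can assume that $X$ is isogenous to $E_0^g$.

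Set $K:=\End(E_0)\otimes\Q$. This is $\Q$ or an imaginary quadratic field, and it is the latter if $k$ is algebraic over $\F_p$. Its action on $T_pE_0\otimes\Q$ is given by an embedding $\iota:K\lra\Q_p$. Set
\[
N:=\Hom(E_0,X)\otimes\Q,\qquad\Lambda:=T_pX,\qquad W:=\Lambda\otimes\Q,
\]
and fix a generator $t$ of $T_pE_0$. The rule $v\mapsto v(t)$ induces an isomorphism $N\otimes_{K,\iota}\Q_p\cong W$. If we identify $E_0$ with its dual, then $h(v,w):=v^\vee\varphi_Lw\in K$ is a positive definite Hermitian form on $N$, linear in $w$.

For $0\neq v\in N$, let $\ell_v:W\lra\Q_p$ be the linear form with $\ell_v(w(t))=\iota(h(v,w))$ for all $w\in N$. Let $E_v$ be the image of a non-zero multiple of $v$ that lies in $\Hom(E_0,X)$. By \ref{tate}(i),
\[
T_pE_v=\Lambda\cap\Q_pv(t)\quad\text{and}\quad T_p(E_v^\perp)=\Lambda\cap\ker\ell_v.
\]
It is therefore enough to find a non-zero $v\in N$ such that
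\begin{equation}\label{want}
v(t)\in\Lambda\quad\text{and}\quad\ell_v(\Lambda)=\Z_p\,\ell_v(v(t)).
\end{equation}

Suppose first that $K=\Q$, so that $p$ is odd. Then $N$ is dense in $W$, and $h$ extends to a symmetric bilinear form on $W$. Since $2h(y,z)=h(y+z,y+z)-h(y,y)-h(z,z)$, the maximum of $|h|_p$ on $\Lambda\times\Lambda$ is attained at some pair $(y,y)$. Every $v\in N$ for which $v(t)$ is sufficiently close to $y$ satisfies \eqref{want}.

Suppose next that $K$ is imaginary quadratic, and let $\overline\iota$ be the conjugate embedding. Then
\[
N\otimes_\Q\Q_p=(N\otimes_{K,\iota}\Q_p)\oplus(N\otimes_{K,\overline\iota}\Q_p).
\]
Because $h$ is non-degenerate, $v\mapsto\ell_v$ identifies the second summand with the dual space $W^*$. Thus $v\mapsto(v(t),\ell_v)$ has dense image in $W\oplus W^*$. Let $e_1,\ldots,e_g$ be a basis of $\Lambda$, with dual basis $e_1^*,\ldots,e_g^*$. Every $v$ for which $(v(t),\ell_v)$ is sufficiently close to $(e_1,e_1^*)$ satisfies \eqref{want}.
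\end{proof}

\begin{lem}\label{orthogonal}
Under the hypotheses of Lemma\/ {\rm\ref{splitoff}}, there are pairwise orthogonal elliptic curves $E_1,\ldots,E_g$ in $X$ such that $T_pX=\bigoplus_{i=1}^gT_pE_i$.
\end{lem}

\begin{proof}
We argue by induction on $g$. Let $E$ be as in Lemma \ref{splitoff}. It suffices to show, when $g>1$, that $E^\perp$ is elliptically generated.

By \ref{tate}(i), the quotient $X/E$ is elliptically generated, and the isogeny $E^\perp\lra X/E$ induces an isomorphism on $T_p$. Each elliptic curve $E'$ in $X/E$ is the image of an elliptic curve $E''$ in $E^\perp$. The image of $T_pE''$ has finite index in $T_pE'$, and it is saturated in $T_p(X/E)$; it therefore equals $T_pE'$. Hence the modules $T_pE''$ generate $T_p(E^\perp)$.
\end{proof}

\begin{thm}\label{main}
With the notation of\/ {\rm\ref{cone}}, consider the following statements.
\begin{enumerate}
\item[(i)] There is a finitely generated $R$-algebra $S$ that is a normal Gorenstein $F$-pure domain and has $R$ as an $R$-module direct summand.
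\item[(ii)] There is a pure homomorphism from $R$, or from $\widehat R$, to an excellent normal $F$-pure ring $S$ satisfying $(S_3)$.
\item[(iii)] $X$ is elliptically generated.
\end{enumerate}
Then {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}. If $p$ is odd or $k$ is algebraic over $\F_p$, then the three statements are equivalent, and the ring $S$ in\/ {\rm(i)} can be taken to have dimension $2g$.
\end{thm}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii) Suppose that $X$ is not elliptically generated. Then there is a non-zero homomorphism $T_pX\lra\Z/p$ that vanishes on $T_pE$ for every elliptic curve $E$ in $X$. By \ref{tate}(ii), it corresponds to a connected $\Z/p$-torsor $X'\lra X$ that is trivial over every such $E$, and whose class $\eta\in H^1(X,\cO_X)$ is non-zero. By \ref{cone} and Lemma \ref{standard}(i), the image of $\eta$ in $H^2_{\fm S}(S)$ is non-zero. Theorem \ref{obstr}, applied to the pull-back of $\eta$ to $Y$, now gives a curve $C$ of genus at most one over a field $\kappa\supseteq k$, and a $k$-morphism $\gamma:C\lra X$ with $\gamma^*\eta\neq0$.

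Let $\Omega$ be an algebraic closure of $\kappa$. Since $X'\lra X$ is an isogeny, translations of $X_\Omega$ lift to $X'_\Omega$. The torsor is therefore trivial over every translate of every $E_\Omega$. By Lemma \ref{translate}, its pull-back to $(C_\Omega)_{\rm red}$ is trivial. As it is \'etale, its pull-back to $C_\Omega$ is trivial too. Hence $\gamma^*\eta$ vanishes in $H^1(C_\Omega,\cO)=H^1(C,\cO_C)\otimes_\kappa\Omega$, and this is a contradiction.

(iii)$\Rightarrow$(i) Assume that $p$ is odd or that $k$ is algebraic over $\F_p$. Let $E_1,\ldots,E_g$ be as in Lemma \ref{orthogonal}, set $P:=E_1\times\cdots\times E_g$, and let $\sigma:P\lra X$ be the addition map. This is an isogeny that is bijective on $T_p$. By \ref{tate}(ii), the map $H^g(X,\cO_X)\lra H^g(X,\sigma_*\cO_P)$ is bijective. Since $\omega_X\cong\cO_X$, its Serre dual is the restriction map
\[
\Hom(\sigma_*\cO_P,\cO_X)\lra\Hom(\cO_X,\cO_X).
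\]
Therefore $\cO_X\lra\sigma_*\cO_P$ splits. On tensoring with the powers of $L$ and taking sections, we see that $R$ is a direct summand of $R(P,\sigma^*L)$.

Let $L_i$ be the restriction of $L$ to $E_i$. By orthogonality, $\sigma^*L$ and $L_1\boxtimes\cdots\boxtimes L_g$ define the same polarization of $P$. They differ, therefore, by an element of $\Pic^0(P)=\prod_i\Pic^0(E_i)$. That element is trivial on each $E_i$, and so the two bundles are isomorphic. Thus $R(P,\sigma^*L)$ is the Segre product of the rings $R(E_i,L_i)$, and it is a direct summand of
\[
S:=R(E_1,L_1)\otimes_k\cdots\otimes_kR(E_g,L_g).
\]
Each factor is a two-dimensional normal Gorenstein domain with a Frobenius splitting. As $k$ is algebraically closed, $S$ is a normal Gorenstein domain of dimension $2g$, and the tensor product of the splittings is a Frobenius splitting of $S$.
\end{proof}

The results of \cite{gatcti} do not require excellence. For most abelian varieties it can be avoided here as well.

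\begin{thm}\label{noexc}
Suppose that $X$ is not isogenous to a product of elliptic curves. Then there is no pure homomorphism from $R$, or from $\widehat R$, to a Noetherian normal $F$-pure ring satisfying $(S_3)$.
\end{thm}

\begin{proof}
By Poincar\'e reducibility, there is an abelian subvariety $B$ of $X$ such that $A:=X/B$ is simple of dimension at least two. In particular, $A$ contains no elliptic curve. By \ref{tate}(i),(ii) and \ref{cone}, the non-zero space $H^1(A,\cO_A)$ embeds in $H^2_{\fm}(R)=H^2_{\fm\widehat R}(\widehat R)$. In view of Lemma \ref{standard}(i), it is enough to prove that
\[
H^1(A,\cO_A)\lra H^2_{\fm S}(S)=H^1(U_S,\cO_{U_S})
\]
is zero for every $R$-algebra $S$ that is a normal $F$-pure domain satisfying $(S_3)$. We can assume that the inverse image $U_S$ of $U$ is not empty. The displayed map is induced by the composition $\psi:U_S\lra U\lra X\lra A$. Let $V\subseteq\Spec S$ be the domain of definition of the rational map $\psi$. It contains all primes of height at most one. We shall show that it contains each prime $\fp$ of height two.

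Let $\Gamma\subseteq A\times_k\Spec S_\fp$ be the closure of the graph of $\psi$. Let $T$ be the completion of $S_\fp$; this is $F$-pure and Cohen--Macaulay of dimension two. By Lemma \ref{normalization}, its normalization is a product of two-dimensional complete normal $F$-pure local domains $T_1,\ldots,T_r$. The map $\psi$ induces a morphism from the punctured spectrum of $T_j$ to $A$. Let $\Gamma_j$ be the normalization of the closure of its graph in $A\times_k\Spec T_j$. By Proposition \ref{surface}, the reduced closed fibre of $\Gamma_j$ is a curve of genus at most one. By Lemma \ref{translate}, its image in $A_{\kappa(\fp)}$ is finite.

By flatness, the punctured spectrum of $T$ is dense in $\Gamma\times_{S_\fp}\Spec T$. The proper morphism $\coprod_j\Gamma_j\lra\Gamma\times_{S_\fp}\Spec T$ is therefore surjective. It follows that the closed fibre of $\Gamma$ is finite. So $\Gamma\lra\Spec S_\fp$ is finite and birational, and it is an isomorphism because $S_\fp$ is normal. This shows that $\fp\in V$.

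The complement of $V$ is thus defined by an ideal $\fb$ of height at least three. By $(S_3)$, we have $H^1(V,\cO_V)=H^2_{\fb}(S)=0$. The displayed map factors through this module, and so it is zero.
\end{proof}

\begin{cor}\label{exist}
For every prime $p$ and every $d\geq3$, there is a complete normal quasi-Gorenstein $F$-pure local domain $Q$ of dimension $d$, with residue field $\overline{\F}_p$ and an isolated singularity, such that
\begin{enumerate}
\item[(i)] $Q$ is not a pure subring of any Noetherian normal Cohen--Macaulay $F$-pure ring; and
\item[(ii)] for no ideal $\fa$ of $Q$ is the Rees algebra $Q[\fa t]$ simultaneously normal, Cohen--Macaulay and $F$-pure.
\end{enumerate}
\end{cor}

\begin{proof}
By a theorem of E. W. Howe and H. J. Zhu \cite{HZ02}, there is a simple ordinary abelian variety $X$ of dimension $d-1$ over $\overline{\F}_p$. Take $Q:=\widehat R$ and apply Theorem \ref{noexc}. Part (ii) follows from (i), because $Q$ is a direct summand of $Q[\fa t]$.
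\end{proof}

We finish with two examples. The first shows that the conditions in Theorem \ref{main} are not invariant under isogeny, and the second that the normality of $S$ cannot be omitted.

\begin{ex}\label{isogeny}
Let $E_1$ and $E_2$ be non-isogenous ordinary elliptic curves over $\overline{\F}_p$, and let $a_i\in E_i$ be a point of order $p$. Let $X$ be the quotient of $E_1\times E_2$ by the subgroup generated by $(a_1,a_2)$. The only elliptic curves in $X$ are the isomorphic images of $E_1$ and $E_2$, and these have the same group of $p$-torsion points. Thus $X$ is not elliptically generated. By Theorem \ref{main}, no section ring of $X$ is a pure subring of an excellent normal Cohen--Macaulay $F$-pure ring. On the other hand, every section ring of an ample line bundle on $E_1\times E_2$ is a direct summand of a four-dimensional normal Gorenstein $F$-pure domain.
\end{ex}

\begin{ex}\label{nonnormal}
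Suppose that $p$ is odd, that $g\geq2$ and that $L$ is symmetric. Lift the involution $-1$ of $X$ to an involution of $L$, and let $R=R^+\oplus R^-$ be the resulting decomposition into eigenspaces. Set
\[
P:=\bigoplus_{a,b\geq0}R_{a+b}u^av^b.
\]
This is the section ring of $L\boxtimes\cO(1)$ on $X\times\mathbb P^1$. Let $\rho:P\lra R$ be the surjection obtained by setting $u=1$ and $v=0$, and let $S:=\rho^{-1}(R^+)$. There is an exact sequence of $S$-modules
\[
0\lra S\lra P\lra R^-\lra0.
\]
Hence $P$ is module-finite over $S$, and $S$ is a finitely generated domain over $k$. The subring $\bigoplus_bR_bv^b\cong R$ is a retract of $S$.

Since $\omega_X\cong\cO_X$, the Frobenius splitting of $X$ is unique, and so it commutes with $-1$. It induces a splitting $\phi$ of $R$ that preserves $R^+$. Define a splitting of $P$ by sending $ru^av^b$ to $\phi(r)u^{a/p}v^{b/p}$ if $p$ divides both $a$ and $b$, and to $0$ otherwise. This is compatible with $\rho$ and $\phi$, and so it preserves $S$. Thus $S$ is $F$-pure.

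Let $\fn$ be the homogeneous maximal ideal of $S$. Away from $\fn$, the ring $P$ is regular, and $R^-$ is a Cohen--Macaulay $S$-module of codimension one, being a direct summand of $R$. So $S$ is Cohen--Macaulay away from $\fn$. Both $P$ and $R^-$ have depth at least two at $\fn$. Since $g\geq2$, we have $H^1(X,L^n)=0$ for $n\neq0$, and $-1$ acts on $H^1(X,\cO_X)$ as multiplication by $-1$. It follows from the K\"unneth formula that $H^2_{\fn}(P)$ and $H^2_{\fn}(R^-)$ are both equal to $H^1(X,\cO_X)$, and that the map between them is the identity. Hence $\depth S_\fn\geq3$.

Thus $R$ is a retract of an $F$-pure domain satisfying $(S_3)$, even when $X$ is simple.
\end{ex}

\end{document}
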